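\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Nonamalgamable forcing extensions from guessing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the nonamalgamability theorem of Habi\v{c}, Weng, and Zhang from posets with wide projections to posets that add a function $\mu\to\kappa$ meeting every ground model function, and we find the exact condition on the cardinals under which it holds. In particular, the sizes of the wide posets in their theorem need only have the same cofinality, and the index set may be arbitrarily large. We obtain the same conclusion for random forcing, answering a question of theirs, and for Mathias forcing based on arbitrary filters.
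\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable transitive model of ZFC. Its \emph{generic multiverse} consists of the models that can be reached from $M$ in finitely many steps, each passing to a forcing extension or to a ground. Two extensions of $M$ need not have a common upper bound in this collection. We study which forcing notions can produce such failures, and in which patterns.

\begin{definition}
A family of forcing extensions of $M$ is \emph{amalgamable} if a single model in the generic multiverse includes all of its members.
\end{definition}

The usual way to prevent amalgamation is to distribute among the generics a \emph{catastrophic} real, one that lies in no model of the multiverse. Any real coding a wellorder of type $\mathrm{Ord}\cap M$ will do. The method goes back to Mostowski \cite{Mos}, whose argument produces every finite pattern of amalgamability with Cohen reals. Hamkins \cite[Theorem 8]{Ham} obtained nonamalgamable extensions from any poset of the following kind.

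\begin{definition}
An infinite poset $\P$ is \emph{wide} if it has an antichain of size $|\P|$ below each of its conditions.
\end{definition}

Habi\v{c}, Hamkins, Klausner, Verner, and Williams \cite{HHKVW} went on to treat infinite patterns, while also controlling the intersections of the extensions. We give a name to the conclusion they reached.

\begin{definition}\label{def:realize}
A \emph{set of obstacles} on $I\in M$ is a set $\B$ of finite subsets of $I$, each with at least two elements and none included in another. Let $\A$ be the family of those $A\subseteq I$ in $M$ that include no obstacle. A family of posets $\langle\Q_i: i\in I\rangle\in M$ \emph{realizes} $\B$ if there are $M$-generic filters $G_i\subseteq\Q_i$ such that:
\begin{enumerate}
\item for $A\in\A$, the product $G_A=\prod_{i\in A}G_i$ is $M$-generic for $\Q_A=\prod_{i\in A}\Q_i$;
\item if $B\subseteq I$ includes an obstacle, then $\{M[G_i]:i\in B\}$ is not amalgamable;
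\item $M[G_A]\cap M[G_{A'}]=M[G_{A\cap A'}]$ for all $A,A'\in\A$.
\end{enumerate}
We require such filters to exist for each choice of supports, that is, for each (possibly improper) ideal on $I$ in $M$ that contains the finite sets.
\end{definition}

Discarding obstacles that are not minimal does not change $\A$, so their incomparability is only a normalization. The strongest earlier result we know of is due to Habi\v{c}, Weng, and Zhang. The case $\Q_i=\P_i$ is \cite[Theorem 3.2]{HHKVW}.

\begin{theorem}[{\cite[Theorem 19]{HWZ}}]\label{thm:HWZ}
Suppose that, in $M$, each $\Q_i$ adds a generic for a wide poset $\P_i$, and that all the $\P_i$ have one size $\kappa\geq|I|$. Then the $\Q_i$ realize every set of obstacles $\B\in M$.
\end{theorem}

Infinite obstacles are ruled out by a theorem of Fuchs, Hamkins, and Reitz \cite[Section 2]{FHR}: a countable family of extensions by posets of bounded size is amalgamable as soon as its finite subfamilies are. Some assumption on sizes is also needed, since a Cohen real and a Cohen subset of $\omega_1$ are always mutually generic (see \cite{Ham}). We improve Theorem~\ref{thm:HWZ} in three ways.

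\begin{enumerate}
\item We replace wide projections by a weaker hypothesis. Call a poset \emph{$(\mu,\kappa)$-guessing} if it adds a function $\mu\to\kappa$ that agrees somewhere with each ground model function $\mu\to\kappa$. Our main result, Theorem~\ref{thm:main}, says that $\B$ is realized by all families of $(\mu_i,\kappa_i)$-guessing posets \emph{if and only if} no obstacle splits into nonempty parts $B^-$ and $B^+$ with $\kappa_i<\mu_j$ for all $i\in B^-$ and $j\in B^+$.
\item A poset that adds a generic for a wide poset of size $\kappa$ turns out to be $(\cf\kappa,\kappa)$-guessing. It follows that in Theorem~\ref{thm:HWZ} the bound on $|I|$ can be dropped and the sizes need only share a cofinality. Under GCH we get the exact condition on the sizes (Theorem~\ref{thm:wide}). The common cofinality may even change from one obstacle to the next (Theorem~\ref{thm:local}).
\item We realize every set of obstacles with random forcing, which answers \cite[Question 21]{HWZ}. We do the same with Mathias forcing based on arbitrary filters, whereas \cite[Theorem 25]{HWZ} requires the filters to be linearly ordered.
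\end{enumerate}
None of our results requires $\B$ to belong to $M$.

Section~\ref{sec:background} sets up notation and isolates the part of the construction that is common to all of our proofs. Section~\ref{sec:guessing} contains the main theorem and its consequences for wide posets. Random forcing is treated in Section~\ref{sec:random} and Mathias forcing in Section~\ref{sec:mathias}.

\section{Background and notation}\label{sec:background}

\subsection{Conventions and a splitting lemma}
We fix $M$, a catastrophic real $z\in{}^\omega2$, an index set $I\in M$, an ideal of supports, and a set of obstacles $\B$ with its family $\A$. Posets, names, cardinals, and cofinalities are those of $M$, and posets have largest elements. A poset \emph{adds} an object if its largest element forces that such an object exists. Two conditions in a product are compatible exactly when they are compatible on each coordinate.

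Since $M$ is countable, we can list $\B$ without repetitions as $\langle B_n:n<N\rangle$, where $N\leq\omega$. This list need not be in $M$. For $k<\omega$ let $F_k$ be the finite set $\bigcup\{B_n:n<\min(k,N)\}$.

The next lemma is a variant of \cite[Lemma 2.9]{HHKVW}.

\begin{lemma}\label{lem:split}
Let $C\subseteq A\subseteq I$ be in $M$, let $p\in\Q_A$, and let $\sigma$ be a $\Q_A$-name for a set of ordinals. Then either $p\forces\sigma\in M[\dot G_C]$, or there are an ordinal $\gamma$ and conditions $p^0,p^1\leq p$ that agree on $C$ and decide $\gamma\in\sigma$ in opposite ways.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. Let $H\ni p$ be generic, with restriction $H_C$ to $C$. The set
\[
x=\{\gamma:\text{some $r\leq p$ with $r\rest C\in H_C$ forces $\gamma\in\sigma$}\}
\]
belongs to $M[H_C]$ and includes $\sigma^H$. Suppose that $r$ witnesses $\gamma\in x$ while some $r'\leq p$ in $H$ forces $\gamma\notin\sigma$. Replacing $r\rest C$ and $r'\rest C$ by a common extension gives a pair as in the second alternative, a contradiction. Hence $\sigma^H=x$.
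\end{proof}

\subsection{Protocols}
In the constructions of \cite{Mos,HHKVW,HWZ} some coordinates are extended freely while the others wait. We now make this arrangement abstract. The new ingredient is (P2) below, which asks that two competing conditions can be handled at once. This alone takes care of the intersection property.

\begin{definition}
A \emph{protocol} for $\langle\Q_i:i\in I\rangle$ is a nonempty preorder, not necessarily in $M$, whose elements are called \emph{states}. A state is a pair $(q,d)$, where $q\in\Q_I$ and $d$ is a record that specifies, among other things, a finite set $L(d)\subseteq I$ of \emph{locked} coordinates. We require that $(q',d')\leq(q,d)$ implies $q'\leq q$, and that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item If $(q,d)$ is a state and $q'\leq q$ agrees with $q$ on $L(d)$, then $(q',d)$ is a state below $(q,d)$.
\item Let $A\in\A$, and let $(q^0,d)$ and $(q^1,d)$ be states such that $q^0$ and $q^1$ agree on $A\cup L(d)$. Then there are states $(r^e,d')\leq(q^e,d)$, for $e<2$, such that $r^0\rest A=r^1\rest A$ and $L(d')\cap A=\emptyset$.
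\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:protocol}
Given countably many dense subsets of a protocol, there is a descending sequence of states $(q_s,d_s)$ meeting all of them such that the filters $G_i$ generated by $\{q_s(i):s<\omega\}$ are $M$-generic and satisfy (1) and (3) of Definition~\ref{def:realize}.
\end{proposition}

\begin{proof}
By (P2) with $q^0=q^1$, for each $A\in\A$ the states with $L(d)\cap A=\emptyset$ are dense. We add two countable families of dense sets to the given ones.

First, let $A\in\A$ and let $D\in M$ be dense in $\Q_A$. By the previous remark and (P1), the states with $q\rest A\in D$ are dense.

Second, let $A,A'\in\A$ and $C=A\cap A'$. Let $\sigma$ be a $\Q_A$-name and $\tau$ a $\Q_{A'}$-name, both for sets of ordinals. We claim that densely many states $(q,d)$ satisfy one of the following:
\begin{enumerate}[label=(\alph*)]
\item $q\rest A\forces\sigma\in M[\dot G_C]$;
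\item for some $\gamma$, the condition $q\rest A$ decides $\gamma\in\sigma$ and $q\rest A'$ decides $\gamma\in\tau$ in the opposite way.
\end{enumerate}
Start from a state with $L(d)\cap A=\emptyset$, and suppose that (a) fails. Lemma~\ref{lem:split} gives $q^0,q^1\leq q$ that agree with $q$ outside $A$, agree with each other on $C$, and whose restrictions to $A$ decide some statement $\gamma\in\sigma$ in opposite ways. By (P1) both $(q^e,d)$ are states. Moreover, $q^0$ and $q^1$ agree on $A'\cup L(d)$. Apply (P2) to $A'$ to get states $(r^e,d')$, and choose $u\leq r^0\rest A'=r^1\rest A'$ deciding $\gamma\in\tau$. Pick the $e$ for which $q^e$ made the opposite decision about $\gamma\in\sigma$. By (P1), replacing $r^e\rest A'$ with $u$ gives a state below $(q,d)$, and it satisfies (b).

Take a descending sequence meeting all of these sets. For $A\in\A$ the conditions $q_s\rest A$ generate a generic filter included in $G_A$. Since the members of $G_A$ are pairwise compatible, this filter equals $G_A$. This proves (1), and as singletons are in $\A$, each $G_i$ is generic.

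By the second family of dense sets, every set of ordinals in $M[G_A]\cap M[G_{A'}]$ lies in $M[G_C]$. For a general $x$ in the intersection we may assume, by induction on rank, that $x\subseteq M[G_C]$. Choose in $M[G_C]$ an injection $f$ into the ordinals whose domain includes $x$. Then $f[x]$ is in both $M[G_A]$ and $M[G_{A'}]$, hence in $M[G_C]$, and so is $x$. The reverse inclusion in (3) is clear.
\end{proof}

To realize $\B$ it is therefore enough to find a protocol in which meeting countably many dense sets codes $z$ into the generics on each obstacle.

\section{Posets with guessing functions}\label{sec:guessing}

\subsection{Guessing functions}
In this subsection we work in $M$, and $\mu$ and $\kappa$ are infinite cardinals.

\begin{definition}
A function $h\colon\mu\to\kappa$ in a forcing extension is \emph{guessing} if for every ground model $g\colon\mu\to\kappa$ there is a $\xi$ with $h(\xi)=g(\xi)$. A poset is \emph{$(\mu,\kappa)$-guessing} if it adds such a function.
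\end{definition}

We freely replace $\mu$ and $\kappa$ by other sets of the same sizes. If $\dot y$ names an element of a given ground model set $Y$, we say that $p$ \emph{leaves $\dot y$ open} if for every $y\in Y$ some extension of $p$ forces $\dot y=y$.

\begin{lemma}\label{lem:open}
A name $\dot h$ for a function $\mu\to\kappa$ is forced to be guessing if and only if every condition leaves some $\dot h(\xi)$ open.
\end{lemma}

\begin{proof}
If $p$ leaves no value open, choose for each $\xi$ some $g(\xi)$ with $p\forces\dot h(\xi)\neq g(\xi)$. Then $p$ forces that $\dot h$ is not guessing. Conversely, if $p$ leaves $\dot h(\xi)$ open, then for any $g$ it has an extension forcing $\dot h(\xi)=g(\xi)$.
\end{proof}

For example, if $\nu\leq\mu$ is an infinite cardinal, then the tree ${}^{<\nu}\kappa$ is $(\mu,\kappa)$-guessing, as witnessed by the generic function extended with zeros. Also, every atomless poset $\{p_\xi:\xi<\mu\}$ is $(\mu,\omega)$-guessing. To see this, choose a countably infinite antichain below each $p_\xi$, and let its $n$th member force $\dot h(\xi)=n$.

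Our construction will need several values to be open at once, and for two conditions simultaneously.

\begin{definition}
An indexed family of $\Q$-names $\dot h_n$ for functions $\mu_n\to\kappa_n$ is \emph{independent} if, for every finite set $E$ of indices and all $p^0,p^1\in\Q$, there are $\xi_n<\mu_n$ such that each of $p^0$ and $p^1$ leaves $\langle\dot h_n(\xi_n):n\in E\rangle$ open as an element of $\prod_{n\in E}\kappa_n$.
\end{definition}

\begin{lemma}\label{lem:indep}
Every $(\mu,\kappa)$-guessing poset has an independent family $\langle\dot h_n:n<\omega\rangle$ of names for functions $\mu\to\kappa$.
\end{lemma}

\begin{proof}
Let $\xi\mapsto(\dot b(\xi),\dot u(\xi))$ name a guessing function $\mu\to2\times{}^{<\omega}\kappa$. Define a name for a function on $\mu\times2\times\mu$ by
\[
\dot f(\xi,c,\eta)=\begin{cases}\dot u(\xi)&\text{if }\dot b(\xi)\neq c,\\ \dot u(\eta)&\text{if }\dot b(\xi)=c.\end{cases}
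\]
Given $p^0$ and $p^1$, choose $\xi$ such that $p^0$ leaves $(\dot b(\xi),\dot u(\xi))$ open. Choose $p'\leq p^1$ and $c$ with $p'\forces\dot b(\xi)=c$, and then $\eta$ such that $p'$ leaves $\dot u(\eta)$ open. For any $u\in{}^{<\omega}\kappa$, some extension of $p^0$ forces $(\dot b(\xi),\dot u(\xi))=(1-c,u)$, and some extension of $p'$ forces $\dot u(\eta)=u$. Both extensions force $\dot f(\xi,c,\eta)=u$. So $p^0$ and $p^1$ both leave $\dot f(\xi,c,\eta)$ open.

Now identify $\mu\times2\times\mu$ with $\mu$, and let $\dot h_n(\zeta)$ be the $n$th entry of $\dot f(\zeta)$, or $0$ if there is none. A condition that leaves $\dot f(\zeta)$ open also leaves each finite tuple $\langle\dot h_n(\zeta):n\in E\rangle$ open.
\end{proof}

\subsection{Nonamalgamable extensions containing guessing functions}

\begin{definition}
Let a pair of infinite cardinals $(\mu_i,\kappa_i)$ be given for each $i$ in a finite set $B$. A \emph{gap} in $B$ is a partition of $B$ into nonempty sets $B^-$ and $B^+$ such that $\kappa_i<\mu_j$ for all $i\in B^-$ and $j\in B^+$.
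\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\B$ be a set of obstacles on $I$, and let $\langle(\mu_i,\kappa_i):i\in I\rangle\in M$ be a family of pairs of infinite cardinals. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item No obstacle in $\B$ has a gap.
\item Every family $\langle\Q_i:i\in I\rangle\in M$ in which each $\Q_i$ is $(\mu_i,\kappa_i)$-guessing realizes $\B$.
\end{enumerate}
\end{theorem}

As in \cite[Theorem 8]{Ham} and \cite[Theorem 3.2]{HHKVW}, one generic will tell us where to look in another. In those proofs the messages describe conditions, and this is what ties the posets to a common size. Our messages only name an argument of a guessing function. Each obstacle gets its own sequence of messages, which can be routed through intermediate coordinates. We carry out the construction in a form that also allows the cardinals to depend on the obstacle.

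\begin{proposition}\label{prop:relay}
For $n<N$ and $i\in B_n$, let $\dot h_{n,i}$ be a $\Q_i$-name for a function $\mu_{n,i}\to\kappa_{n,i}$ between infinite cardinals. Suppose that:
\begin{itemize}
\item no $B_n$ has a gap with respect to the pairs $(\mu_{n,i},\kappa_{n,i})$, and
\item for each $i$, the family of the names $\dot h_{n,i}$ with $i\in B_n$ is independent.
\end{itemize}
Then the $\Q_i$ realize $\B$.
\end{proposition}

\begin{proof}
Make $B_n$ into a directed graph by writing $i\to_n j$ if $i\neq j$ and $\mu_{n,j}\leq\kappa_{n,i}$. There is a path from any vertex to any other. Otherwise the set of vertices reachable from some $i$, including $i$ itself, would be the lower part $B^-$ of a gap. In particular, an arrow leaves every vertex.

Using a bijection in $M$, we regard the values of $\dot h_{n,i}$ as ranging over $B_n\times\kappa_{n,i}\times2$. An \emph{address} for $i$ is a function $a$ on a finite subset of $\{n:i\in B_n\}$ with $a(n)<\mu_{n,i}$. A condition in $\Q_i$ is \emph{open at $a$} if it leaves $\langle\dot h_{n,i}(a(n)):n\in\dom a\rangle$ open. By independence, any two conditions are open at a common address, and we may prescribe its domain.

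A state is a pair $(q,d)$, where $d$ consists of a finite number $k\leq N$, a \emph{trail} $t_n$ for each $n<k$, a set $L=L(d)$, and an address $a_i$ for each $i\in L$. These must satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item Each $t_n$ is a nonempty finite sequence $\langle(i_m,\xi_m):m\leq\ell\rangle$ with $i_m\in B_n$ and $\xi_m<\mu_{n,i_m}$, and for $m<\ell$,
\[
q(i_m)\forces\dot h_{n,i_m}(\xi_m)=(i_{m+1},\xi_{m+1},z(m)).
\]
We say that $i_\ell$ \emph{holds} $t_n$.
\item $L$ is the set of coordinates that hold at least one trail.
\item For $i\in L$, the condition $q(i)$ is open at $a_i$, and $\dom a_i$ contains every $n<k$ with $i\in B_n$. If $i$ holds $t_n$, then the last entry of $t_n$ is $(i,a_i(n))$.
\end{enumerate}
Let $(q',d')\leq(q,d)$ if $q'\leq q$, $k'\geq k$, and $t_n$ is an initial segment of $t_n'$ for each $n<k$. Any condition gives a state with $k=0$. Property (P1) is immediate.

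Our basic operation is to \emph{discharge} a locked coordinate $i$. For each trail $t_n$ held by $i$, choose a recipient $j_n$ with $i\to_n j_n$. A recipient that is already locked keeps its address. Every other recipient $j$ is given an address $a_j$, with domain as required in (iii), at which $q(j)$ is open. Note that
\[
a_{j_n}(n)<\mu_{n,j_n}\leq\kappa_{n,i}.
\]
Since $q(i)$ is open at $a_i$, we can strengthen it to force
\[
\dot h_{n,i}(a_i(n))=(j_n,a_{j_n}(n),z(\ell_n))
\]
for all the trails $t_n$ held by $i$ at once, where $\ell_n$ is the last index of $t_n$. Append $(j_n,a_{j_n}(n))$ to each of these trails, unlock $i$, and lock the recipients. Only the $i$th coordinate of $q$ has changed, and $i$ no longer holds a trail. The result is therefore a state below $(q,d)$.

We now check (P2). Suppose that $(q^0,d)$ and $(q^1,d)$ are states with $q^0\rest A=q^1\rest A$, where $A\in\A$. For $n<k$ the set $B_n\setminus A$ is nonempty, so we may let $\delta_n$ be the length of a shortest path in $B_n$ from the holder of $t_n$ to this set. If some $i\in A$ is locked, discharge it in both states, sending each of its trails along the first arrow of such a path. For each newly locked $j$, use an address at which both $q^0(j)$ and $q^1(j)$ are open. The values to be forced are then the same in the two states, so we can use the same strengthening of $q^0(i)=q^1(i)$. The new states again have a common record and agree on $A$, and $\sum_{n<k}\delta_n$ has decreased. After finitely many steps no coordinate in $A$ is locked. Thus we have a protocol.

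Next we show that, if $k<N$, we can start a trail for $B_k$. Discharge once, in some order, each coordinate that is locked at the outset. Whenever a coordinate in $B_k$ receives an address during this process, put $k$ in its domain. At the end, every locked coordinate has an address that was issued during the process. Pick $i\in B_k$. If it is not locked, lock it and give it an address as in (iii) whose domain also contains $k$. Setting $t_k=\langle(i,a_i(k))\rangle$ gives a state with $k+1$ trails.

We can also lengthen any trail by discharging its holder. So for all $n<N$ and $\ell<\omega$, the states in which $t_n$ exists and has more than $\ell$ entries are dense. Apply Proposition~\ref{prop:protocol} to these dense sets to obtain filters $G_i$ satisfying (1) and (3).

For (2), fix $n<N$ and let $h_{n,i}\in M[G_i]$ be the interpretation of $\dot h_{n,i}$. The union of the trails for $B_n$ is an infinite sequence $\langle(i_m,\xi_m):m<\omega\rangle$ such that
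\[
h_{n,i_m}(\xi_m)=(i_{m+1},\xi_{m+1},z(m))
\]
for all $m$. A model that contains the finitely many functions $h_{n,i}$, for $i\in B_n$, can carry out this recursion starting from $(i_0,\xi_0)$. It therefore contains $z$ and is not in the generic multiverse.
\end{proof}

The converse rests on the familiar reason why a Cohen real and a Cohen subset of $\omega_1$ amalgamate.

\begin{lemma}\label{lem:closed}
Let an obstacle $B$ be partitioned into nonempty sets $B^-$ and $B^+$, and let $\theta$ be an infinite cardinal. Suppose that $|\Q_i|\leq\theta$ for $i\in B^-$ and that $\Q_j$ is ${\leq}\theta$-closed for $j\in B^+$. Then the $\Q_i$ do not realize $\B$.
\end{lemma}

\begin{proof}
Suppose that filters $G_i$ satisfy (1). Proper subsets of an obstacle are in $\A$, so $G_{B^-}$ and $G_{B^+}$ are generic. The poset $\Q_{B^+}$ is ${\leq}\theta$-closed and thus adds no subsets of $\Q_{B^-}$. Hence $G_{B^-}$ is generic over $M[G_{B^+}]$, and the model $M[G_{B^+}][G_{B^-}]$ shows that (2) fails.
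\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). Apply Lemma~\ref{lem:indep} to each $\Q_i$, and then Proposition~\ref{prop:relay} with $(\mu_{n,i},\kappa_{n,i})=(\mu_i,\kappa_i)$. This gives (b).

Now suppose that some obstacle has a gap $(B^-,B^+)$, and let $\theta=\max_{i\in B^-}\kappa_i$. Let $\Q_j={}^{<\theta^+}\kappa_j$ for $j\in B^+$, and let $\Q_i={}^{<\omega}\kappa_i$ for all other $i$. Since $\theta^+\leq\mu_j$ for $j\in B^+$, every $\Q_i$ is $(\mu_i,\kappa_i)$-guessing. By Lemma~\ref{lem:closed} this family is a counterexample to (b).
\end{proof}

\subsection{Wide projections of different sizes}
A wide poset of size $\kappa$ is easily seen to be $(\kappa,\kappa)$-guessing. To shrink the domain to $\cf\kappa$ we use the disjoint refinement argument of Balcar and Vojt\'a\v{s} \cite{BV}, which we include for completeness.

\begin{lemma}\label{lem:wide}
Suppose that $\Q$ adds a generic for a wide poset $\P$ of size $\kappa$. Then there is a $\Q$-name $\dot h$ for a function $\cf\kappa\to\kappa$ such that each condition leaves $\dot h(\xi)$ open for every sufficiently large $\xi$. In particular, $\Q$ is $(\cf\kappa,\kappa)$-guessing.
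\end{lemma}

\begin{proof}
Work in $M$. We first show that for any $S\subseteq\P$ of size less than $\kappa$ there are pairwise incompatible conditions $r_p\leq p$, for $p\in S$. Enumerate $S$ as $\langle p_\alpha:\alpha<|S|\rangle$ and fix an infinite regular $\nu$ with $|S|<\nu\leq\kappa$. We build a continuous increasing chain of antichains $X_\alpha$, starting with $X_0=\emptyset$, such that each $p\in S$ is compatible either with no member of $X_\alpha$ or with at least $\nu$ of them.

If $p_\alpha$ is compatible with a member of $X_\alpha$, let $X_{\alpha+1}=X_\alpha$. Otherwise take an antichain $Y$ of size $\nu$ below $p_\alpha$. For each $p\in S$ that is compatible with fewer than $\nu$ members of $Y$, discard those members. This discards fewer than $\nu$ conditions in all, and we add the remaining ones to $X_\alpha$. In the end each $p\in S$ is compatible with more than $|S|$ members of the union of the chain. So we can assign to the $p\in S$ distinct members compatible with them, and let $r_p$ be a common extension of $p$ and its assigned member.

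Below each $r_p$ there is an antichain of size $\kappa$. Letting its $\beta$th member force the value $\beta$, we obtain a name for an element of $\kappa$ that every $p\in S$ leaves open. Write $\P$ as an increasing union of sets $S_\xi$ of size less than $\kappa$, for $\xi<\cf\kappa$, and let $\dot f(\xi)$ be the name obtained from $S_\xi$. By density, $\dot f$ is forced to agree somewhere with every ground model function from an unbounded subset of $\cf\kappa$ into $\kappa$.

It follows that $\Q$ also adds a function with this property. Let $\dot h$ name one. If some $q\in\Q$ failed to leave $\dot h(\xi)$ open for unboundedly many $\xi$, then choosing an excluded value at each such $\xi$ would give a contradiction.
\end{proof}

\begin{theorem}\label{thm:wide}
Let $\B$ be a set of obstacles on $I$, and let $\langle\kappa_i:i\in I\rangle\in M$ be a family of infinite cardinals. Consider gaps with respect to the pairs $(\cf\kappa_i,\kappa_i)$.
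\begin{enumerate}[label=(\alph*)]
\item If no obstacle has a gap and each $\Q_i$ adds a generic for a wide poset of size $\kappa_i$, then the $\Q_i$ realize $\B$. This applies to every $\B$ if the $\kappa_i$ all have the same cofinality.
\item If $M$ satisfies GCH and some obstacle has a gap, then there is a family of wide posets of sizes $\kappa_i$ that does not realize $\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:wide} and Theorem~\ref{thm:main}. For (b), let $\Q_i={}^{<\cf\kappa_i}\kappa_i$. This poset is ${<}\cf\kappa_i$-closed, and under GCH it is wide of size $\kappa_i$. Given a gap $(B^-,B^+)$, apply Lemma~\ref{lem:closed} with $\theta=\max_{i\in B^-}\kappa_i$.
\end{proof}

Theorem~\ref{thm:HWZ} is a special case of (a). For a new instance, take any three wide posets of sizes $\aleph_0$, $\aleph_1$, and $\aleph_\omega$. They have generics that are mutually generic in pairs but do not amalgamate. This holds even if all generics for the first two posets are mutually generic.

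A poset may have wide projections of many sizes, and different ones can be used for different obstacles.

\begin{theorem}\label{thm:local}
Suppose that for each $B\in\B$ there is a regular cardinal $\mu_B$ such that every $\Q_i$ with $i\in B$ adds a generic for some wide poset whose size has cofinality $\mu_B$. Then the $\Q_i$ realize $\B$.
\end{theorem}

\begin{proof}
Fix $i$. For each cardinal $\mu$ of the form $\mu_B$ with $i\in B$, compose the name from Lemma~\ref{lem:wide} with a surjection onto ${}^{<\omega}\mu$. This gives a $\Q_i$-name $\dot f_\mu$ for a function $\mu\to{}^{<\omega}\mu$ such that each condition leaves $\dot f_\mu(\xi)$ open for all large $\xi$.

Let $\mu_1<\dots<\mu_r$ be among these cardinals, and work in $M$. We claim that for any set $S$ of fewer than $\mu_1$ conditions there are $\xi_1,\dots,\xi_r$ such that each $p\in S$ leaves $\langle\dot f_{\mu_1}(\xi_1),\dots,\dot f_{\mu_r}(\xi_r)\rangle$ open. We argue by induction on $r$. By regularity there is a $\xi_1$ such that each $p\in S$ leaves $\dot f_{\mu_1}(\xi_1)$ open. If $r>1$, choose for each $p\in S$ and $u\in{}^{<\omega}\mu_1$ an extension of $p$ forcing $\dot f_{\mu_1}(\xi_1)=u$. There are at most $\mu_1<\mu_2$ of these extensions, so the induction hypothesis applies to them and yields $\xi_2,\dots,\xi_r$.

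For $i\in B_n$, let $\dot h_{n,i}(\xi)$ be the $n$th entry of $\dot f_{\mu_{B_n}}(\xi)$, or $0$ if there is none. By the claim these names are independent. Proposition~\ref{prop:relay} now applies with $\mu_{n,i}=\kappa_{n,i}=\mu_{B_n}$.
\end{proof}

Here are some consequences of the main theorem whose hypotheses make no mention of wide posets.

\begin{corollary}\label{cor:examples}
The $\Q_i$ realize $\B$ in each of the following situations.
\begin{enumerate}[label=(\alph*)]
\item Each $\Q_i$ adds an element of ${}^\omega\omega$ that agrees infinitely often with every ground model element of ${}^\omega\omega$.
\item For some infinite $\lambda$ with $2^\lambda=\lambda^+$, each $\Q_i$ adds a function $\lambda^+\to\lambda^+$ that is not pointwise bounded by a ground model function. This holds, for instance, if each $\Q_i$ collapses $\lambda^+$.
\item Each $\Q_i$ is atomless and of size at most $\kappa$, and each obstacle contains an $i$ with $\Q_i={}^{<\omega}\kappa$.
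\end{enumerate}
\end{corollary}

\begin{proof}
In (a) all the posets are $(\omega,\omega)$-guessing. In (c) the collapses are $(\omega,\kappa)$-guessing and the other posets are $(\kappa,\omega)$-guessing. A collapse can then lie in neither part of a gap, so there are no gaps.

For (b) let $\kappa=\lambda^+$. We turn an unbounded $f\colon\kappa\to\kappa$ into a guessing function, by an argument known from the study of eventually different functions (compare \cite{Hyt}). In $M$, enumerate ${}^\lambda\kappa$ as $\langle u_\alpha:\alpha<\kappa\rangle$ and fix surjections $e_\beta\colon\lambda\to\beta+1$ for $\beta<\kappa$. Define $h\colon\kappa\times\lambda\to\kappa$ by
\[
h(\xi,\eta)=u_{e_{f(\xi)}(\eta)}(\eta).
\]
Given $g\colon\kappa\times\lambda\to\kappa$ in $M$, write $g(\xi,\cdot)=u_{\alpha(\xi)}$. There is a $\xi$ with $\alpha(\xi)\leq f(\xi)$, and hence an $\eta$ with $e_{f(\xi)}(\eta)=\alpha(\xi)$. Then $h(\xi,\eta)=g(\xi,\eta)$. So all the posets are $(\kappa,\kappa)$-guessing.
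\end{proof}

By a theorem of Zapletal \cite{Zap}, a poset as in (a) need not add a Cohen real. Part (c) applies to ccc posets that add no Cohen reals, and these add no generic for any wide poset. For pairs of models, a related result of Friedman and Hathaway \cite{FH} shows that every proper forcing extension of $M$ fails to amalgamate with some other forcing extension.

We do not know whether Theorems~\ref{thm:main} and~\ref{thm:local} have the natural common generalization.

\begin{question}
Does Proposition~\ref{prop:relay} remain true if, instead of independence, we only assume that each $\dot h_{n,i}$ names a guessing function?
\end{question}

\section{Nonamalgamable random extensions}\label{sec:random}

Random forcing is ccc and adds no unbounded reals, so it can be $(\mu,\kappa)$-guessing only when $\mu>\kappa=\omega$. Theorem~\ref{thm:main} therefore says nothing about an obstacle consisting of random reals. Chen \cite[Proposition 20]{HWZ} found a nonamalgamable pair of random reals of the form $x$ and $x\oplus z$, where $\oplus$ is addition modulo $2$. Habi\v{c}, Weng, and Zhang then asked for three random extensions that amalgamate in pairs but not all together.

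For that particular pattern one can adapt Chen's idea: for almost all $(x,y)$, any two of $x$, $y$, and $x\oplus y\oplus z$ form a random point of the plane. Such pairs are not generic for the product of the two posets, however. With a protocol we obtain the full conclusion for every pattern.

Following the terminology used for Kurtz's notion \cite{Kur} in computability theory, call a real \emph{weakly random} if it lies in no closed null subset of ${}^\omega2$ coded in $M$. Random reals are weakly random. So are Cohen reals, since closed null sets are nowhere dense. The next theorem thus also extends \cite[Theorem 17]{HWZ}, which concerns posets adding Cohen reals.

\begin{theorem}\label{thm:random}
If each $\Q_i$ adds a weakly random real, then the $\Q_i$ realize every set of obstacles.
\end{theorem}

In this section and the next we assume that each $\Q_i$ consists of the nonzero elements of a complete Boolean algebra. This is harmless, since $\Q_A$ maps densely into the product of the completions. Given a name $\dot x_i$ for an infinite sequence, a condition $p\in\Q_i$, and a finite sequence $s$, write
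\[
p|s=p\wedge\|s\subseteq\dot x_i\|\qquad\text{and}\qquad T_i(p)=\{s:p|s\neq0\}.
\]
The tree $T_i(p)$ is in $M$, and $p$ forces that $\dot x_i$ is a branch through it. For $s\in T_i(p)$, the tree $T_i(p|s)$ consists of the nodes of $T_i(p)$ comparable with $s$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Cut each real into consecutive blocks of lengths $0,1,2,\dots$, and view it as a sequence $x$ with $x(m)\in{}^m2$. Let $\lambda$ be the usual measure and let $[s]$ be the basic open set given by $s$. Let $\dot x_i$ name a weakly random real, and let $K_i(p)$ be the set of all branches through $T_i(p)$. This closed set has positive measure, since $p$ forces $\dot x_i$ into it.

Say that $p\in\Q_i$ is \emph{$(\ell,\varepsilon)$-thick} if it forces $\dot x_i\rest\ell=s$ for some $s$ and
\[
\lambda(K_i(p))>(1-\varepsilon)\lambda([s]).
\]
By the Lebesgue density theorem almost every $y\in K_i(p)$ is a density point of $K_i(p)$. For such a $y$ and any $\varepsilon>0$, the condition $p|(y\rest\ell)$ is $(\ell,\varepsilon)$-thick for all large $\ell$.

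Call $m$ a \emph{signal} for an obstacle $B$ if the blocks $x_i(m)$, for $i\in B$, are all equal. We will code $z$ by the parities of the signals. A state is a pair $(q,d)$, where $d=(k,\ell,L,\langle m_n:n<k\rangle)$, the number $k\leq N$ is finite, and:
\begin{enumerate}[label=(\roman*)]
\item $2^\ell\geq8|F_k|^2$, and $q(i)$ decides $\dot x_i\rest\ell$ for each $i\in F_k$;
\item for $n<k$ we have $m_n\leq\ell$, and the parities of the signals for $B_n$ in $[m_n,\ell)$, as decided by $q$ and read in order, form an initial segment of $z$;
\item $L\subseteq F_k$ meets each $B_n$ with $n<k$, and $q(i)$ is $(\ell,1/2)$-thick for $i\in L$.
\end{enumerate}
Let $(q',d')\leq(q,d)$ if $q'\leq q$, $k'\geq k$, $\ell'\geq\ell$, and $m_n'=m_n$ for $n<k$. There are states with $k=0$, and (P1) is clear.

For (P2), let $(q^0,d)$ and $(q^1,d)$ be states whose conditions agree on $A\cup L$. For $i\in F_k\setminus L$ choose density points $y_i^e$ of $K_i(q^e(i))$, with $y_i^0=y_i^1$ whenever $q^0(i)=q^1(i)$. Then go through the $j\in L$ one at a time. Choose a density point $y_j^0=y_j^1$ of $K_j(q^0(j))$ that differs, at every $m\geq\ell$, from each of the points already chosen. This is possible by thickness, because the excluded points have relative measure at most
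\[
2|F_k|\sum_{m\geq\ell}2^{-m}=4|F_k|\,2^{-\ell}\leq1/2
\]
in the basic open set decided by $q^0(j)$ at length $\ell$. Each $B_n$ with $n<k$ has a locked member and at least one other member. So neither of the tuples $\langle y_i^e:i\in F_k\rangle$ has a signal for $B_n$ at any $m\geq\ell$.

Let $r^e(i)=q^e(i)|(y_i^e\rest\ell')$ for $i\in F_k$, and leave the other coordinates unchanged. Here $\ell'\geq\ell$ is so large that all these conditions are $(\ell',1/2)$-thick. Replacing $\ell$ by $\ell'$ and $L$ by $F_k\setminus A$ gives the states required by (P2).

The same construction with $q^0=q^1$ has two further uses. First, by enlarging $\ell'$ we can make all coordinates in $F_k$ be $(\ell',\varepsilon)$-thick for any given $\varepsilon>0$. Second, if $k<N$ we can increase $k$ by one. To do so, also choose arbitrary density points for the coordinates in $B_k\setminus F_k$, take $\ell'$ large enough for (i) and (iii) to hold for $F_{k+1}$, and set $m_k=\ell'$ and $L=F_{k+1}$.

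It remains to produce a new signal for a given $B_n$ with $n<k$. We may assume that $q(i)$ is $(\ell,1/(2|F_k|))$-thick for each $i\in F_k$. Let $s_i$ be the value it forces for $\dot x_i\rest\ell$. Let $m\in\{\ell,\ell+1\}$ have the parity of the next bit of $z$ that is due for $B_n$. Choose points $y_i\in[s_i]$, for $i\in F_k$, at random as follows. The blocks $y_i(m)$ for $i\in B_n$ all receive one uniformly distributed value. All other blocks from position $\ell$ on are chosen uniformly and independently.

Each $y_i$ is uniformly distributed on $[s_i]$. So the probability that some $y_i$ is not a density point of $K_i(q(i))$ is less than $1/2$. The probability of an equality $y_i(m')=y_j(m')$ with $i\neq j$ and $m'\geq\ell$, other than those we imposed, is at most
\[
\binom{|F_k|}{2}2^{1-\ell}\leq1/8.
\]
Fix points for which neither event occurs. No other obstacle is included in $B_n$, so among $B_0,\dots,B_{k-1}$ the only signal at or above $\ell$ is the signal $m$ for $B_n$. Passing to the conditions $q(i)|(y_i\rest\ell')$ for a large $\ell'>m$ gives a stronger state in which $B_n$ has one more signal.

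Thus, for each $n<N$ and each $t<\omega$, the states in which $k>n$ and $B_n$ has at least $t$ signals in $[m_n,\ell)$ are dense. Proposition~\ref{prop:protocol} gives filters satisfying (1) and (3) such that the parities of the signals for $B_n$ from $m_n$ on spell out $z$. Any model containing the reals $x_i$ for $i\in B_n$ then contains $z$, which proves (2).
\end{proof}

\section{Mathias-like extensions with arbitrary filters}\label{sec:mathias}

Let $\F$ be a proper filter on $\omega$ containing the cofinite sets. The conditions of the Mathias forcing $\M_\F$ are pairs $(s,X)$, where $s\subseteq\omega$ is finite and $X\in\F$ lies above $s$. A condition is strengthened by end-extending $s$ with points of $X$ and by shrinking $X$. The coding in \cite[Theorem 25]{HWZ} uses common points of the generic reals, which are unavailable when two of the filters contain disjoint sets. We keep the idea, which \cite{HWZ} draws from Todor\v{c}evi\'c \cite{Tod}, of reading bits from the way the reals interleave, but we do without common points.

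Identify subsets of $\omega$ with their increasing enumerations. A \emph{Laver tree} with stem $s$ is a tree containing $s$ in which every node is comparable with $s$, and every node extending $s$ (including $s$ itself) has infinitely many immediate successors.

\begin{definition}
An infinite set $x\subseteq\omega$ is \emph{Mathias-like} if every tree in $M$ that has $x$ as a branch includes a Laver tree in $M$.
\end{definition}

The generic real of $\M_\F$ is Mathias-like. Indeed, if $(s,X)$ forces it to be a branch through $T$, then $s\cup t\in T$ for every finite $t\subseteq X$.

\begin{theorem}\label{thm:mathias}
If each $\Q_i$ adds a Mathias-like real, then the $\Q_i$ realize every set of obstacles. In particular, this holds for $\Q_i=\M_{\F_i}$, with no assumption relating the filters $\F_i$.
\end{theorem}

\begin{proof}
Let $\dot x_i$ name a Mathias-like real. Say that $p\in\Q_i$ is \emph{ready with stem $s$} if $p=p|s$ and $T_i(p)$ includes a Laver tree with stem $s$. Every $T_i(p)$ includes a Laver tree, so the ready conditions are dense. Suppose that $p$ is ready with stem $s$. Then there are arbitrarily large $v$ for which $p|(s^\frown v)$ is ready with stem $s^\frown v$. Also, for any $\ell$ above $s$, the condition $p\wedge\|\dot x_i\cap\ell=s\|$ is still ready with stem $s$. We call a condition \emph{$\ell$-ready} if it is ready with some stem $s$ and forces $\dot x_i\cap\ell=s$.

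Fix a linear order on $I$. Given sets $x_i\subseteq\omega$ for $i$ in an obstacle $B$, call an interval $[\alpha,\alpha')$ a \emph{block for $B$ with bit $b$} if there is a $\beta\in[\alpha,\alpha')$ such that:
\begin{itemize}
\item some $x_j$ with $j\in B$ has no points in $[\alpha,\beta)$;
\item each $x_i$ with $i\in B$ has exactly two points $u_i<v_i$ in $[\beta,\alpha')$, and every $u_i$ is below every $v_j$;
\item the $u_i$ strictly increase with $i$, while the $v_i$ strictly increase if $b=0$ and strictly decrease if $b=1$.
\end{itemize}
In this situation the sets $x_i\setminus\alpha$ uniformly determine both $b$ and the sets $x_i\setminus\alpha'$. To see this, let $i^*=\max B$ and $\gamma=\max_{i\in B}\min(x_i\setminus\alpha)$. Then $\beta\leq\gamma\leq u_{i^*}$, and so $u_{i^*}=\min(x_{i^*}\setminus\gamma)$. Each $v_i$ is the first point of $x_i$ above $u_{i^*}$. The order of the $v_i$ gives $b$, and $x_i\setminus\alpha'$ is the part of $x_i$ above $v_i$.

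A state is a pair $(q,d)$, where $d$ consists of natural numbers $\ell_0<\dots<\ell_k$ and a set $L$, such that:
\begin{enumerate}[label=(\roman*)]
\item $q(i)$ decides $\dot x_i\cap\ell_k$ for each $i\in F_k$;
\item for the sets so decided, $[\ell_t,\ell_{t+1})$ is a block for $B_n$ with bit $z(t)$ whenever $n<N$ and $n<t<k$;
\item $L\subseteq F_k$ meets each $B_n$ with $n<\min(k,N)$, and $q(i)$ is $\ell_k$-ready for $i\in L$.
\end{enumerate}
States are ordered by strengthening the condition and end-extending the sequence of numbers. Again there are states with $k=0$, and (P1) is clear.

For (P2), let $(q^0,d)$ and $(q^1,d)$ be states whose conditions agree on $A\cup L$. We strengthen both conditions, always making the same choices on coordinates where they agree. First make the coordinates in $F_{k+1}\setminus L$ ready, and choose $\beta\geq\ell_k$ above the stems of all the coordinates in $F_{k+1}$. Go through $F_{k+1}$ in increasing order and add one point to each stem. Take each point above $\beta$ and above all points added to either condition at earlier steps. Then do this a second time, in increasing order if $z(k)=0$ and in decreasing order if $z(k)=1$. Finally, choose $\ell_{k+1}>\beta$ above all the stems, make the coordinates in $F_{k+1}$ be $\ell_{k+1}$-ready, and let the new locked set be $F_{k+1}\setminus A$.

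The reals on the coordinates in $L$ have no points in $[\ell_k,\beta)$. Hence $[\ell_k,\ell_{k+1})$ is a block with bit $z(k)$ for each $B_n$ with $n<k$, and we have found the states required by (P2).

This construction also shows that states with arbitrarily large $k$ are dense. Proposition~\ref{prop:protocol} gives filters satisfying (1) and (3) such that $[\ell_t,\ell_{t+1})$ is a block for $B_n$ with bit $z(t)$ for all $t>n$. A model containing the reals $x_i$ for $i\in B_n$ can read these blocks one after another, starting from $\ell_{n+1}$. It therefore contains a tail of $z$, and hence $z$ itself. This proves (2).
\end{proof}

\begin{thebibliography}{HHKVW19}

\bibitem[BV77]{BV}
Bohuslav Balcar and Peter Vojt\'a\v{s}, \emph{Refining systems on Boolean algebras}, Set theory and hierarchy theory V, Lecture Notes in Math., vol.~619, Springer, Berlin, 1977, pp.~45--58.

\bibitem[FH18]{FH}
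Sy-David Friedman and Dan Hathaway, \emph{Generic coding with help and amalgamation failure}, arXiv:1808.10304.

\bibitem[FHR15]{FHR}
Gunter Fuchs, Joel David Hamkins, and Jonas Reitz, \emph{Set-theoretic geology}, Ann. Pure Appl. Logic \textbf{166} (2015), 464--501.

\bibitem[Ham16]{Ham}
Joel David Hamkins, \emph{Upward closure and amalgamation in the generic multiverse of a countable model of set theory}, RIMS K\^oky\^uroku (2016), 17--31.

\bibitem[HHKVW19]{HHKVW}
Miha E. Habi\v{c}, Joel David Hamkins, Lukas Daniel Klausner, Jonathan Verner, and Kameryn J. Williams, \emph{Set-theoretic blockchains}, Arch. Math. Logic \textbf{58} (2019), 965--997.

\bibitem[HWZ25]{HWZ}
Miha E. Habi\v{c}, Charles Weng, and Cathy Zhang, \emph{More nonamalgamable forcing extensions}, arXiv:2505.22372.

\bibitem[Hyt06]{Hyt}
Tapani Hyttinen, \emph{Cardinal invariants and eventually different functions}, Bull. London Math. Soc. \textbf{38} (2006), 34--42.

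\bibitem[Kur81]{Kur}
Stuart A. Kurtz, \emph{Randomness and genericity in the degrees of unsolvability}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1981.

\bibitem[Mos76]{Mos}
Andrzej Mostowski, \emph{A remark on models of the G\"odel-Bernays axioms for set theory}, Sets and classes, Stud. Logic Found. Math., vol.~84, North-Holland, Amsterdam, 1976, pp.~325--340.

\bibitem[Tod88]{Tod}
Stevo Todor\v{c}evi\'c, \emph{Oscillations of real numbers}, Logic Colloquium '86, Stud. Logic Found. Math., vol.~124, North-Holland, Amsterdam, 1988, pp.~325--331.

\bibitem[Zap14]{Zap}
Jind\v{r}ich Zapletal, \emph{Dimension theory and forcing}, Topology Appl. \textbf{167} (2014), 31--35.

\end{thebibliography}
\end{document}
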